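\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\newtheorem{claim1}{Claim}

\begin{document}

\title{Kernels by monochromatic paths in tournaments without rainbow triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monochromatic sink of an arc-colored tournament is a vertex that every other vertex reaches by a monochromatic path. Sands, Sauer and Woodrow proved that every $2$-colored tournament has one, and asked whether the same holds for $3$-colored tournaments without a rainbow directed triangle. Call an arc paired if it lies on a directed triangle with another arc of its color.

We prove that a tournament without rainbow directed triangles, colored with any number of colors, has a monochromatic sink unless some vertex is entered by paired arcs of colors $\beta$ and $\kappa$ and left by paired arcs of colors $\beta$ and $\lambda$, with $\beta,\kappa,\lambda$ distinct. This extends the theorem of Sands, Sauer and Woodrow for tournaments. For three colors, we also give two sufficient conditions which need to hold for just one of the colors; one of them strengthens the $3$-color case of a theorem of Shen. In particular, the question has a positive answer if some color class is transitive, or if some color never appears exactly once on a directed triangle. The question in full remains open.
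\end{abstract}

\section{Introduction} \label{sec:intro}

By a theorem of Sands, Sauer and Woodrow \cite{SSW}, two colors on the arcs of a digraph always allow a kernel by monochromatic paths. With a third color such a kernel may fail to exist, and the dichotomy of Galeana-S\'anchez and Hern\'andez-Cruz \cite{GH} shows that deciding its existence is $NP$-complete. For this reason, they propose to look for sufficient conditions on the way the colors are placed on the arcs.

A conjecture of this kind goes back to \cite{SSW}. In a tournament, a kernel by monochromatic paths consists of one vertex, reached from all others by monochromatic paths; we call it a {\em monochromatic sink}. The smallest tournament without one is the {\em rainbow triangle}, a directed $3$-cycle whose arcs have three different colors. Sands, Sauer and Woodrow asked whether, for three colors, it is the only obstacle.

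\begin{conj}[\cite{SSW}] \label{conj}
Every $3$-colored tournament without rainbow triangles has a monochromatic sink.
\end{conj}

Shen \cite{S} proved that a monochromatic sink exists, for any number of colors, if transitive triangles with three colors are forbidden as well. He also showed that Conjecture \ref{conj} fails for five colors, and Galeana-S\'anchez and Rojas-Monroy \cite{GR1} showed that it fails for four. In \cite{GR2} they proved that forbidding rainbow triangles suffices when every vertex is incident with at most two colors; Georgakopoulos and Spr\"ussel \cite{GeS} gave another proof for three colors. Galeana-S\'anchez, Llano and Montellano-Ballesteros \cite{GLM} treated the case where only the arcs entering each vertex (or only those leaving it) are restricted in this way. Other conditions on small colored subdigraphs appear in \cite{DG,GO}. Without any restriction on triangles, Bousquet, Lochet and Thomass\'e \cite{BLT} proved that there is an absorbent set whose size depends only on the number of colors.

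We say that an arc is {\em paired} if it lies on a directed triangle together with another arc of its color. A vertex $v$ is a {\em junction} if there are three distinct colors $\beta,\kappa,\lambda$ such that $v$ is the head of paired arcs of colors $\beta$ and $\kappa$, and the tail of paired arcs of colors $\beta$ and $\lambda$. Our first main result holds for any number of colors.

\begin{thm} \label{main1}
Every arc-colored tournament without rainbow triangles and without junctions has a monochromatic sink.
\end{thm}

Thus, in the theorems of \cite{SSW} and \cite{GR2} for tournaments without rainbow triangles, only the colors of the paired arcs have to be counted, and even among these only one local pattern has to be excluded. In Shen's $5$-colored counterexample, the arcs at each vertex are exactly the four arcs of a junction (see Section \ref{sec:conclusions}).

Our second main result deals with three colors, red, green and blue. A {\em green subdivided triangle} is a cycle $(u,h,w,\dots,u)$ such that one of the arcs $(u,h)$, $(h,w)$ is red, the other one is blue, all remaining arcs of the cycle are green, and no green arc joins $h$ to a vertex of the cycle, in either direction.

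\begin{thm} \label{main2}
Let $T$ be a $3$-colored tournament without rainbow triangles. Then $T$ has a monochromatic sink if one of the following conditions holds.
\begin{enumerate}
\item[(a)] $T$ contains no green subdivided triangle.
\item[(b)] No green arc that is paired, or lies on a green cycle, is the only green arc of a directed triangle.
\end{enumerate}
\end{thm}

Nothing is assumed about red or blue subdivided triangles. Condition (a) is weaker than Shen's hypothesis, as the first item below records.

\begin{cor} \label{cases}
Let $T$ be a $3$-colored tournament without rainbow triangles. Then $T$ has a monochromatic sink in each of the following cases.
\begin{enumerate}
\item No transitive triangle has three colors (Shen \cite{S}).
\item Some color class is a transitive digraph.
\item Some color never appears exactly once on a directed triangle.
\item Some color never appears more than once on a directed triangle.
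\end{enumerate}
\end{cor}

We do not settle Conjecture \ref{conj}. The remaining difficulty is described in Section \ref{sec:conclusions}.

Tournaments are finite, except in Corollary \ref{infinite}. Walks, paths and cycles are directed, and from now on so are triangles, unless we call them transitive. An arc $(x,y)$ is {\em reversed} by any walk from $y$ to $x$. It is {\em $c$-reversed} if it is reversed by a path of color $c$, and {\em irreversible} if it is not $c$-reversed for any color $c$.

Section \ref{sec:irr} reduces both theorems to excluding cycles of irreversible arcs. In Section \ref{sec:firm} we introduce a wider class of cycles, and study its shortest members. In Section \ref{sec:protected} we develop the tools needed for Theorem \ref{main2}. The main results are proved in Section \ref{sec:main}, and Section \ref{sec:conclusions} contains an extension to infinite tournaments and some open problems.

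\section{Irreversible arcs} \label{sec:irr}

The following observation is the starting point of Shen's argument \cite{S}; see also \cite{GeS}.

\begin{lem} \label{start}
An arc-colored tournament without a monochromatic sink contains a cycle all of whose arcs are irreversible. Such a cycle is not monochromatic.
\end{lem}

\begin{proof}
For each vertex $x$ there is a vertex $y$ with no monochromatic path to $x$. In particular $(y,x)$ is not an arc, so $(x,y)$ is an irreversible arc. Every vertex is therefore the tail of an irreversible arc, and these arcs contain a cycle. In a monochromatic cycle each arc is reversed by the remaining ones.
\end{proof}

\section{Firm cycles} \label{sec:firm}

In this section we allow some arcs to be uncolored. A path or cycle is monochromatic if all its arcs are colored, and have the same color. We assume throughout that every triangle of the tournament $T$ has two colored arcs of the same color.

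Let $C$ be a cycle of $T$. For a vertex $x$ of $C$, let $x^+$ and $x^-$ be its successor and predecessor, and for distinct vertices $x,y$ of $C$, let $xCy$ be the path from $x$ to $y$ along $C$. An arc $(x,y)$ of $T$ with both ends on $C$ is {\em admissible} for $C$ if $y=x^+$ or $xCy$ is not monochromatic. We write
\[ x \Rightarrow_c y \]
if there is a path of color $c$ from $x$ to $y$ whose arcs are admissible and whose vertices appear, in the same order, on $xCy$. Two facts will be used without mention. First, if $xCy$ is monochromatic of color $c$, then $x \Rightarrow_c y$. Second, if $y$ is an inner vertex of $xCz$, then $x \Rightarrow_c y$ and $y \Rightarrow_c z$ imply $x \Rightarrow_c z$.

An arc $(x,x^+)$ of $C$ is {\em overturned} if $x^+ \Rightarrow_c x$ for some color $c$ that is not the color of $(x,x^+)$; if the arc is uncolored, $c$ may be any color. The cycle $C$ is {\em firm} if it is not monochromatic and none of its arcs is overturned. Every cycle of irreversible arcs is firm.

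For the rest of this section, $C$ is a shortest firm cycle of $T$, and all notation refers to $C$.

\begin{lem} \label{chord}
Let $(y,x)$ be an admissible arc that is not an arc of $C$. If $xCy$ is not monochromatic, then $x \Rightarrow_c y$ for some color $c$ that is not the color of $(y,x)$.
\end{lem}

\begin{proof}
Let $C'$ be the cycle formed by $xCy$ and $(y,x)$. It is shorter than $C$ and not monochromatic, so one of its arcs is overturned with respect to $C'$.

We check that every arc $(p,q)$ admissible for $C'$ is admissible for $C$. This is clear for the arcs of $C'$. Otherwise, $pC'q$ is not monochromatic. If $pC'q$ does not use $(y,x)$, then it equals $pCq$. If it does, then $pCq$ contains $yCx$, which is not monochromatic because $(y,x)$ is admissible. In both cases $pCq$ is not monochromatic.

The vertices of $C'$ have the same cyclic order on $C$ and on $C'$. Hence, every relation $p \Rightarrow_c q$ that holds for $C'$ also holds for $C$. Since $C$ is firm, the overturned arc of $C'$ is not an arc of $C$, so it is $(y,x)$.
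\end{proof}

A vertex $u$ of $C$ is a {\em corner} if the path $(u^-,u,u^+)$ is not monochromatic. As $C$ is not monochromatic, it has a corner. The first item of the next lemma adapts an observation made in \cite{GeS} for minimal counterexamples to Conjecture \ref{conj}. The search for a triangle along a monochromatic path, in the third item, is also used there.

\begin{lem} \label{corner}
Let $u$ be a corner of $C$, and let $a=u^+$ and $b=u^-$.
\begin{enumerate}
\item There is a color $\beta$, appearing on neither $(b,u)$ nor $(u,a)$, such that $a \Rightarrow_\beta b$.
\end{enumerate}
Moreover, if $P$ is a path witnessing $a \Rightarrow_\beta b$, then the following hold.
\begin{enumerate}
\setcounter{enumi}{1}
\item For a vertex $p$ of $P$, the path $uCp$ is not monochromatic if $p \ne a$, and the path $pCu$ is not monochromatic if $p \ne b$.
\item There is an arc $(x,y)$ of $P$ such that $(u,x)$ and $(y,u)$ are arcs of the same color $\kappa$, and $\kappa \ne \beta$.
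\end{enumerate}
\end{lem}

\begin{proof}
We first show that $a \Rightarrow_\beta b$ for some color $\beta$. We may assume that $aCb$ is not monochromatic. If $(b,a)$ is an arc, then it is admissible, because $u$ is a corner, and Lemma \ref{chord} applies. Otherwise, $(a,b)$ is an admissible arc. The triangle $(u,a,b,u)$ has two arcs of the same color, and they are not $(b,u)$ and $(u,a)$. So $(a,b)$ is colored, and it is the desired path.

If $(u,a)$ had color $\beta$, then $(b,u)$ would not, and $u \Rightarrow_\beta b$ would overturn $(b,u)$. Likewise, if $(b,u)$ had color $\beta$, then $a \Rightarrow_\beta u$ would overturn $(u,a)$. This proves the first item.

Suppose that $p \ne a$ is a vertex of $P$ and that $uCp$ is monochromatic. Its color is that of $(u,a)$, so it is not $\beta$. The first arc of $P$ is admissible and has both ends on $aCp$, so it is an arc of $aCp$. But it has color $\beta$, a contradiction. The same argument with the last arc of $P$ completes the proof of the second item.

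It follows that every arc between $u$ and a vertex $p$ of $P$ is admissible. None of them has color $\beta$: such an arc $(u,p)$ would give $u \Rightarrow_\beta b$, and such an arc $(p,u)$ would give $a \Rightarrow_\beta u$. The path $P$ starts at an out-neighbor of $u$ and ends at an in-neighbor of $u$, so it has an arc $(x,y)$ such that $(u,x,y,u)$ is a triangle. The only arc of color $\beta$ in this triangle is $(x,y)$. Hence the other two arcs have the same color.
\end{proof}

\section{Protected arcs} \label{sec:protected}

In this section $T$ is a tournament satisfying the hypotheses of Theorem \ref{main2}. We would like to shorten a cycle of irreversible arcs by replacing two consecutive arcs of different colors with a chord. The chord need not be irreversible, and we treat the three colors differently. Green paths are controlled by the hypothesis, in the next lemma. Red paths are allowed to reverse a chord, as long as this produces a blue walk. In Section \ref{sec:main}, these blue walks will contradict an extremal choice.

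If condition (a) holds, let $X$ be the set of all green arcs. Otherwise condition (b) holds, and we let $X$ be the set of green arcs that are paired or lie on a green cycle. An arc is {\em safe} if it is not reversed by a path with all its arcs in $X$. Irreversible arcs are safe.

\begin{lem} \label{safe}
There is no closed walk of safe green arcs. Moreover, if $(u,h)$ and $(h,w)$ are safe arcs of different colors, then
\begin{enumerate}
\item $(w,u)$ is not a green arc, and
\item if $(u,w)$ is an arc, then it is safe.
\end{enumerate}
\end{lem}

\begin{proof}
A closed green walk contains a green cycle. All arcs of this cycle are in $X$, so none of them is safe.

Suppose that $(w,u)$ is a green arc. The triangle $(u,h,w,u)$ is not rainbow, so exactly one of $(u,h)$ and $(h,w)$ is green. The two green arcs of the triangle are paired, so they are in $X$. They reverse the third arc, which is safe, a contradiction.

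Suppose now that $(u,w)$ is reversed by a path $P$ with all its arcs in $X$. The vertex $h$ is not on $P$, since $(u,h)$ is safe. For the same reason, no arc of $X$ goes from $h$ to $P$. Since $(h,w)$ is safe, no arc of $X$ goes from $P$ to $h$.

Under condition (a), this means that no arc between $h$ and $P$ is green. So $(u,h,w)$ and $P$ form a green subdivided triangle, a contradiction. Under condition (b), notice that $P$ starts at an out-neighbor of $h$ and ends at an in-neighbor of $h$. Thus, some arc $(x,y)$ of $P$ lies on a triangle $(h,x,y,h)$. Since $(x,y) \in X$, this triangle has a second green arc. That arc is paired, so it is in $X$, and it joins $h$ and $P$, again a contradiction.
\end{proof}

Let $\mathcal{P}_0$ be the set of safe arcs that are neither red nor red-reversed. Given $\mathcal{P}_r$, obtain $\mathcal{P}_{r+1}$ by adding every non-red arc $(v,w)$ for which there is a vertex $h$ such that $(v,h)$ is a green arc in $\mathcal{P}_r$ and $(h,w)$ is a blue arc in $\mathcal{P}_r$. An arc is {\em protected} if it belongs to some $\mathcal{P}_r$, and its {\em rank} is the least such $r$. By Lemma \ref{safe}, protected arcs are safe.

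A protected arc of positive rank {\em splits}, as above, into a green protected arc followed by a blue protected arc, both of smaller rank. In particular, every red-reversed protected arc splits. A {\em blue link} is a walk of positive length whose arcs are blue and protected.

\begin{lem} \label{absorb}
Let $(u,v)$ be a safe red arc and let $(v,w)$ be a protected arc. Suppose that $(w,u)$ is not a blue arc. Then there is a blue link from $u$ to $w$, or $(u,w)$ is a safe arc which is red or protected.
\end{lem}

If $(v,w)$ is green, the assumption on $(w,u)$ holds automatically, because $T$ has no rainbow triangles.

\begin{proof}
By Lemma \ref{safe}, $(w,u)$ is not a green arc, and $(u,w)$ is safe if it is an arc. We use induction on the rank of $(v,w)$.

If the rank is zero, then there is no red path from $w$ to $u$, since together with $(u,v)$ it would reverse $(v,w)$. Hence $(u,w)$ is an arc, and it is red or belongs to $\mathcal{P}_0$.

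Otherwise, $(v,w)$ splits into a green arc $(v,h)$ and a blue arc $(h,w)$. Apply the induction hypothesis to $(u,v)$ and $(v,h)$. If there is a blue link from $u$ to $h$ (possibly a single arc), we extend it with $(h,w)$. If $(u,h)$ is a safe red arc, we apply the induction hypothesis to $(u,h)$ and $(h,w)$. In the remaining case, $(u,h)$ is a green protected arc. Then $(w,u)$ is not a red arc, as $(u,h,w,u)$ would be a rainbow triangle. So $(u,w)$ is an arc, and by definition it is red or protected.
\end{proof}

\begin{lem} \label{around}
Let $(v,h)$ be a green protected arc, and let $(h,w)$ be a blue protected arc. If $(w=x_0,x_1,\dots,x_k=v)$ is a walk of safe red arcs, then there is a blue link from $x_i$ to $w$ for some $1 \le i \le k-1$.
\end{lem}

\begin{proof}
We use induction on the rank of $(h,w)$. Let $j \le k$ be the least index such that $(x_j,h)$ is a green protected arc. We have $j \ne 0$, because $(h,w)$ is an arc, and $j \ne 1$, because $(w,x_1,h,w)$ would be a rainbow triangle.

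Apply Lemma \ref{absorb} to $(x_{j-1},x_j)$ and $(x_j,h)$. If there is a blue link from $x_{j-1}$ to $h$, we extend it with $(h,w)$ and take $i=j-1$. Otherwise, by the choice of $j$, $(x_{j-1},h)$ is a safe red arc. Now $(x_0,\dots,x_{j-1},h)$ is a walk of safe red arcs reversing $(h,w)$. Hence $(h,w)$ splits into a green arc $(h,h')$ and a blue arc $(h',w)$ of smaller rank. The induction hypothesis, applied to these two arcs and this walk, gives a blue link from $x_i$ to $w$ with $1 \le i \le j-1$.
\end{proof}

\section{Main Results} \label{sec:main}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $T$ be an arc-colored tournament with no rainbow triangle and no monochromatic sink. We will find a junction. Erase the color of every arc that is not paired. Every triangle still has two arcs of the same color, so Section \ref{sec:firm} applies. The cycle given by Lemma \ref{start} for the original coloring is firm for the new one, because erasing colors creates no monochromatic paths or cycles.

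Let $C$ be a shortest firm cycle, let $u$ be a corner of $C$, and let $a$, $b$, $\beta$, $P$, $(x,y)$ and $\kappa$ be as in Lemma \ref{corner}. The path $(y,u,x)$ is monochromatic and the path $(b,u,a)$ is not. Therefore $x \ne a$ or $y \ne b$.

Suppose that $x \ne a$, so $x$ is an inner vertex of $P$. By the second item of Lemma \ref{corner}, neither $uCx$ nor $xCu$ is monochromatic. Lemma \ref{chord}, applied to $(u,x)$, gives $x \Rightarrow_\lambda u$ for some $\lambda \ne \kappa$. Also $\lambda \ne \beta$, for otherwise $a \Rightarrow_\beta x$ and $x \Rightarrow_\beta u$ would overturn $(u,a)$. Thus $x$ is the head of arcs of colors $\beta$ and $\kappa$, and the tail of arcs of colors $\beta$ and $\lambda$. These four arcs kept their colors, so they are paired, and $x$ is a junction.

Suppose that $y \ne b$, so $y$ is an inner vertex of $P$. In the same way, Lemma \ref{chord} applied to $(y,u)$ gives $u \Rightarrow_\lambda y$ for some $\lambda \ne \kappa$. Here $\lambda \ne \beta$, for otherwise $u \Rightarrow_\beta y$ and $y \Rightarrow_\beta b$ would overturn $(b,u)$. So $y$ is the head of paired arcs of colors $\beta$ and $\lambda$, and the tail of paired arcs of colors $\beta$ and $\kappa$. Hence $y$ is a junction.
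\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $T$ has no monochromatic sink. Call a closed walk {\em good} if
\begin{itemize}
\item all its arcs are safe,
\item its non-red arcs are protected,
\item its non-blue arcs are not blue-reversed, and
\item it has a non-red arc and a non-blue arc.
\end{itemize}
The cycle given by Lemma \ref{start} is good. Choose a good closed walk $W$ with the fewest non-blue arcs, counted with multiplicity, and subject to this, of minimum length.

\begin{claim1} \label{nolink}
If $W$ is cut into a walk from $p$ to $q$ and a walk from $q$ to $p$, each containing a non-blue arc, then there is no blue link from $p$ to $q$.
\end{claim1}

Indeed, replacing the first walk with the link would give a good closed walk with fewer non-blue arcs.

\begin{claim1} \label{noblue}
The walk $W$ has no blue arcs.
\end{claim1}

Suppose otherwise. Then $W$ has a non-blue arc $(u,v)$ followed by a blue arc $(v,w)$. Let $W_0$ be the rest of $W$, from $w$ to $u$. There is no blue path from $w$ to $u$, because $(u,v)$ is not blue-reversed. In particular, $W_0$ has a non-blue arc.

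Assume first that all arcs of $W_0$ are red. If $(u,v)$ is green, apply Lemma \ref{around} to $(u,v)$, $(v,w)$ and $W_0$. If $(u,v)$ is red, then $(v,w)$ is red-reversed, so it splits, and we apply Lemma \ref{around} to its two parts and to $W_0$ followed by $(u,v)$. In both cases we get a blue link to $w$ from an inner position of a red subwalk of $W$ starting at $w$. This contradicts Claim \ref{nolink}.

So $W_0$ also has a non-red arc. We show that $(u,w)$ is a safe arc which is red or protected. If $(u,v)$ is red, this follows from Lemma \ref{absorb} and Claim \ref{nolink}. If $(u,v)$ is green, then $(w,u)$ cannot be a blue arc, as we saw above. It cannot be a green arc, by Lemma \ref{safe}, nor a red arc, as this would close a rainbow triangle. Hence $(u,w)$ is an arc. It is safe by Lemma \ref{safe}, and red or protected by definition.

Since $(u,w)$ is not blue-reversed, it forms a good closed walk with $W_0$. This walk is shorter than $W$ and has no more non-blue arcs. This contradiction proves Claim \ref{noblue}.

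\medskip

By the two claims, there is no blue link between vertices at two distinct positions of $W$. Consider the closed walks that visit some of the positions of $W$, in the same cyclic order, use only safe red arcs and protected green arcs, and have at least one green arc. One of them is $W$; let $W'$ be a shortest one. By Lemma \ref{safe}, $W'$ is not entirely green, so it has a red arc $(u,v)$ followed by a green arc $(v,w)$.

If $(v,w)$ is the only green arc of $W'$, then it is red-reversed, so it splits. Lemma \ref{around}, applied to the rest of $W'$, gives a blue link between two distinct positions of $W$, which is impossible. Hence $W'$ has another green arc. There is no blue link from $u$ to $w$, so Lemma \ref{absorb} shows that $(u,w)$ is a safe red arc or a protected green arc. Replacing $(u,v,w)$ with $(u,w)$ contradicts the choice of $W'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
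We may assume that the color mentioned in the last three cases is green.

Suppose that $T$ has a green subdivided triangle $(u,h,w,\dots,u)$. The arcs between $h$ and the green path from $w$ to $u$ are red or blue, and both colors occur. So $h$ and two consecutive vertices of this path span three colors, and they form a transitive triangle, because $T$ has no rainbow triangles. Also, the green class is not transitive, since otherwise $(w,u)$ would be a green arc and $(u,h,w,u)$ would be rainbow. Hence condition (a) of Theorem \ref{main2} holds in the first two cases.

In the third case condition (b) holds. In the fourth case no green arc is paired, so there are no junctions, and Theorem \ref{main1} applies.
\end{proof}

\section{Concluding remarks} \label{sec:conclusions}

The pattern excluded in Theorem \ref{main1} cannot be enlarged by asking for a fifth arc at the same vertex. To see this, consider the $5$-colored counterexample on $\mathbb{Z}_5$ (cf.\ \cite{S}) in which the arcs of color $i$ are $(i-1,i)$ and $(i,i+2)$. Its triangles are $(i-1,i,i+2,i-1)$, so none is rainbow. No monochromatic path leads from $i+1$ to $i$, so there is no monochromatic sink. The vertex $i$ is entered in colors $i$ and $i-2$, is left in colors $i$ and $i+1$, and meets no other arc.

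The theorem in \cite{SSW} also covers infinite digraphs without monochromatic infinite outward paths. Our results extend in the same way.

\begin{cor} \label{infinite}
Theorems \ref{main1} and \ref{main2} hold for infinite tournaments with finitely many colors and no monochromatic infinite outward path.
\end{cor}

\begin{proof}
The hypotheses of both theorems pass to subtournaments, so every finite subtournament has a monochromatic sink. Suppose that $T$ has none. As in Lemma \ref{start}, there is an infinite walk $(v_0,v_1,\dots)$ of irreversible arcs. Its vertices are distinct, since a cycle of irreversible arcs spans a finite tournament without a monochromatic sink.

For $i<j$, the only possible monochromatic sink of the tournament spanned by $v_i,\dots,v_j$ is $v_j$. So this tournament contains a monochromatic path $P_{ij}$ from $v_i$ to $v_j$. By Ramsey's Theorem, there are indices $i_1<i_2<\cdots$ such that all the paths $P_{i_ni_{n+1}}$ have the same color. Their union is a monochromatic infinite outward path, a contradiction.
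\end{proof}

A counterexample to Conjecture \ref{conj} must have a junction, and must violate both conditions of Theorem \ref{main2} for each of the three colors. Both of our arguments stop at the same point: a chord that would shorten the cycle may be reversed in a color that we do not control. In the proof of Theorem \ref{main1} this color is $\lambda$, and in Section \ref{sec:protected} it is green.

There are six ways to color a triangle with exactly two of three colors. The third case of Corollary \ref{cases} shows that it suffices to forbid the two in which a given color appears once. It would be interesting to forbid only one.

\begin{problem}
Does Conjecture \ref{conj} hold for tournaments in which no triangle has two green arcs and one red arc?
\end{problem}

For three colors, a larger local pattern than a junction may be forced.

\begin{problem}
Does Conjecture \ref{conj} hold for tournaments in which no vertex is both entered and left by arcs of all three colors?
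\end{problem}

\end{document}
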